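\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\hfill\rule{2mm}{2mm}\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\sM}{\mathsf M}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Gau}{\operatorname{Gau}}

\begin{document}
\title{\bf The Gauss law in the energy representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
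We decide when the Gauss law can be enforced in the energy representation of a nonabelian gauge group, if singular states and arbitrary matter fields are allowed. Over a compact manifold of dimension at most two there is a gauge invariant state on the algebra of all bounded operators. In dimension three or more there is none, for any value of the coupling. In fact, finitely many gauge transformations then have a spectral gap which survives tensoring with any other representation. Our proof also shows that in these dimensions the gauge groups of class $C^k$ ($1\le k\le\infty$) and $H^k$ are not skew-amenable, which answers a question of Pestov in the negative. As in the work of Grundling and Rudolph on infinite lattices, we treat the cells of a lattice first, and then combine the results. The main point is that this can be repeated over infinitely many scales with a bounded total loss.
\end{abstract}

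\tableofcontents

\section{Introduction}

The physical states of a Hamiltonian gauge theory are selected by the Gauss law, i.e.\ by invariance under local gauge transformations. For an infinite lattice, Grundling and Rudolph~\cite{GR} showed how to impose this condition. They build the field algebra from finite tensor products, using approximate identities of gauge invariant finite rank projections. They then solve the constraints on finite sublattices and assemble the solutions. Invariant states exist there because each link carries an invariant reference vector.

In the continuum, the standard counterpart of the tensor product over links is the \emph{energy representation} (cf.~\cite{GGV,AHK,Book}). It is a continuous tensor product, and for semisimple structure groups its reference vector is not gauge invariant. One may still hope for a singular invariant state, and the usual way to produce one is by a mean on the group. Carey and Grundling~\cite{CG} raised the amenability of gauge groups for this purpose.

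For unitary representations the relevant property is a different one. A topological group is \emph{skew-amenable} if there is a left invariant mean on the bounded functions $F$ which satisfy $\sup_g|F(g\epsilon)-F(g)|\to0$ as $\epsilon\to e$. Every strongly continuous unitary representation of such a group has an invariant state on the algebra of all bounded operators \cite[Prop.~4.5]{GP}, i.e.\ it is amenable in the sense of Bekka~\cite{Bek}. Neither of amenability and skew-amenability implies the other (cf.~\cite{P20,Oz}).

Pestov proved that the $H^1$ path and loop groups are skew-amenable~\cite{P20}, and later that they are amenable~\cite{P26}. The case of continuous loops goes back to Malliavin and Malliavin~\cite{MM}. In \cite[Question~2]{P20} he asked whether the gauge groups of class $C^k$, $H^k$ and $C^\infty$ of a principal bundle are skew-amenable. The published results known to us all concern a base of dimension one.

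More specifically, let $M$ be a compact Riemannian manifold of dimension $d$, and let $P\to M$ be a principal bundle whose structure group $G$ is a compact Lie group with nonabelian Lie algebra $\mathfrak g$. Let $\Gau P$ be the group of smooth gauge transformations, and let $\pi$ be its energy representation on $\cH$, at any coupling. We prove:

\begin{Theorem}\label{main}
\begin{itemize}
\item[(i)] Let $d\ge3$. There are a finite set $\Sigma\subset\Gau P$ and $c>0$ such that
\[
\sum_{h\in\Sigma}\big\|\big(\pi(h)\otimes\rho(h)\big)\psi-\psi\big\|^2\ge c\,\|\psi\|^2
\]
for every unitary representation $(\rho,\cK)$ of $\Gau P$, continuous or not, and every $\psi\in\cH\otimes\cK$. No state on $B(\cH)$ is gauge invariant.
\item[(ii)] Let $d\le2$. Then $B(\cH)$ has a state which is invariant under all gauge transformations of class $C^1$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{skew}
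Let $d\ge3$. The gauge groups of $P$ of class $C^k$, $1\le k\le\infty$, and of class $H^k$, $k>d/2$, are not skew-amenable.
\end{Theorem}

Both negative statements come from one inequality. We construct bounded Lipschitz functions $f_s$ on the space of integrable connections, indexed by finitely many gauge transformations $s$, such that
\begin{equation}\label{div}
\sum_s\big(f_s(s\cdot A)-f_s(A)\big)\ge1\qquad\hbox{for all }A.
\end{equation}
For small $A$ this is easy, and a bounded connection is small when viewed on a small enough cell. So we pass from cells of side $1/L$ to the unit cube. Averaging over the cells gains a factor of about $L^{d/2}$, whereas acting on the cells through fixed generators costs a factor of about $L$. Thus the sup norms can be controlled if $d\ge3$. The Lipschitz constants are harder, because they scale exactly like the left side of (\ref{div}), and any fixed loss per step would be fatal. We arrange that a single generator carries almost all of the cost, and carries it without loss.

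Our argument shares with \cite{GR} the passage from local systems to the full one, the use of inductive limits with reference vectors, and the use of finite rank projections which commute with a lattice gauge group. The estimates have other antecedents. Inequalities of type (\ref{div}) are the usual witnesses of nonamenability (cf.~\cite{BW}). A recursion over scales, combined with averaging over disjoint pieces, also drives the recent proof that Thompson's group $F$ is not amenable (cf.~\cite{OAI,Ju}). We use pairwise independent sampling as in~\cite{ChG}, and Suzuki's product formulas~\cite{Su}. The convexity argument for $d=2$ is due to Voiculescu~\cite{Vo}, and the role of dimension two parallels that of recurrence in~\cite{JNS}.

The paper is arranged as follows. In Sect.~\ref{ER} we define the energy representation and attach a random connection to each of its vectors. Sect.~\ref{Low} treats $d\le2$. In Sect.~\ref{Cube} we collect facts on gauge transformations of a cube, and in Sect.~\ref{Scales} we prove (\ref{div}). The two theorems are completed in Sect.~\ref{Gauss}. An appendix contains the product formula.

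\section{The energy representation}\label{ER}

\subsection{Tensor product structure.}

Fix an invariant inner product on $\mathfrak g$; its normalization is the coupling. The square integrable connections on $P$ form an affine Hilbert space $\cA$. Gauge transformations of class $C^1$ act on it by affine isometries, given locally by
\begin{equation}\label{act}
h\cdot A=\Ad_hA-dh\,h^{-1}.
\end{equation}

\begin{Definition}
The Fock space $\cH$ is the complex Hilbert space generated by unit vectors $e_A$, $A\in\cA$, with $\langle e_A,e_B\rangle=\exp(-\|A-B\|^2/8)$. The {\bf energy representation} is given by $\pi(h)e_A=e_{h\cdot A}$.
\end{Definition}

For a finite dimensional affine subspace $E\subset\cA$, let $\cH_E$ be the closed span of the $e_A$ with $A\in E$. We identify $\cH_E$ with $L^2(E)$ by sending $e_A$ to the square root of the standard Gaussian density centred at $A$. If $E\subset E'$, then the inclusion $\cH_E\subset\cH_{E'}$ tensors with the square root of the standard Gaussian density in the directions orthogonal to $E$. So $\cH$ is an inductive limit of finite tensor products with reference vectors. Moreover $\pi(h)$ maps $L^2(E)$ to $L^2(h\cdot E)$ by $\psi\mapsto\psi\circ h^{-1}$.

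\subsection{From vectors to random connections.}

Let $\cK$ be a Hilbert space, and let $\psi\in\cH_E\otimes\cK=L^2(E,\cK)$ be a unit vector. Put $p(x)=\|\psi(x)\|^2$ and $p_t=e^{t\Delta/2}p$. Choose $t$ uniformly in $(0,1]$, and then choose $x\in E$ with density $p_t$. We define $\mu_\psi$ to be the law of
\[
x+(1+t)\nabla\log p_t(x)\in\cA .
\]
This expression is modelled on Tweedie's formula for removing Gaussian noise. It vanishes on a standard Gaussian factor, so $\mu_\psi$ does not change when $E$ is enlarged. As the construction uses only the Euclidean structure,
\begin{equation}\label{equiv}
\mu_{(\pi(h)\otimes u)\psi}=h_*\mu_\psi\qquad\hbox{for every unitary $u$ on }\cK.
\end{equation}

\begin{Lemma}\label{drift}
For such unit vectors $\psi,\psi'$ and a bounded Lipschitz function $F$ on $\cA$,
\[
\Big|\int F\,d\mu_\psi-\int F\,d\mu_{\psi'}\Big|\le\big(2\|F\|_\infty+4\Lip F\big)\|\psi-\psi'\|.
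\]
\end{Lemma}
\begin{pf}
Take a common $E$, with densities $p$ and $q$, and put $\delta=\|\sqrt p-\sqrt q\|_2\le\|\psi-\psi'\|$. For $t>0$ the function $w_t=\sqrt{p_tq_t}$ is smooth and satisfies
\[
\partial_tw_t-\tfrac12\Delta w_t=\tfrac18\,w_t\,|\nabla\log(p_t/q_t)|^2 .
\]
By Cauchy--Schwarz, $1-\delta^2/2=\int\sqrt{pq}\le\int w_t\le1$. Integrate the equation over $[t_0,1]\times E$ against a smooth cutoff in $x$. Let the radius of the cutoff tend to infinity, and then let $t_0\to0$. This gives
\[
\int_0^1\!\!\int_Ew_t\,|\nabla\log(p_t/q_t)|^2\le4\delta^2 .
\]
Now split off the common part $\min(p_t,q_t)\le w_t$ of the two densities. The remaining parts contribute at most $\|F\|_\infty\|p-q\|_1\le2\delta\|F\|_\infty$. The common part contributes at most
\[
2\Lip F\int_0^1\!\!\int_E\min(p_t,q_t)\,|\nabla\log(p_t/q_t)|\le4\delta\Lip F .
\]
\end{pf}

\section{Invariant states in dimensions one and two}\label{Low}

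Fix a smooth connection $A_0$ and write $h\cdot(A_0+v)=A_0+V_hv+b_h$. Here $v$ lies in the real Hilbert space of $L^2$ sections of $T^*M\otimes{\rm ad}\,P$, and $V_h$ is orthogonal.

\begin{Lemma}\label{approxid}
Let $d\le2$, and let $\Sigma$ be a finite set of $C^1$ gauge transformations. There are finite rank operators $R_j\to1$ (strongly) such that the Hilbert--Schmidt norms $\|[V_h,R_j]\|_2$ tend to $0$ for all $h\in\Sigma$.
\end{Lemma}
\begin{pf}
Divide $M$ into finitely many Borel sets, each relatively compact in a chart over which the bundle has a smooth orthonormal frame. Cut these sets into cells by the coordinate lattices of mesh $2^{-j}$. Let $\Pi_j$ be the projection onto the sections whose components are constant on each cell. Then $\Pi_j\to1$ strongly, and the rank of $\Pi_j$ is $O(2^{jd})$.

The projection $\Pi_j$ commutes with every multiplication operator which is constant on the cells, and $V_h$ is within $O(2^{-j})$ of such an operator. Hence $\|[V_h,\Pi_j]\|_2=O(2^{j(d/2-1)})$ is bounded. As these commutators tend to $0$ strongly, they tend to $0$ weakly in the Hilbert--Schmidt class. Apply Mazur's theorem in the direct sum over $\Sigma$ to obtain $R_j$ in the convex hull of $\{\Pi_i\mid i\ge j\}$.
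\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}(ii)]
Let $\xi$ be white noise. For an operator $R$ of finite rank, $R\xi$ is a Gaussian vector with $\E\|R\xi\|^2=\|R\|_2^2$. For $t>0$ put $A=A_0+tR\xi$, and define the density operator $D=\E\,|e_A\rangle\langle e_A|$. We have
\[
h\cdot A=A_0+tR(V_h\xi+b_h/t)+(1-R)b_h+t[V_h,R]\xi .
\]
The laws of $R(V_h\xi+b_h/t)$ and $R\xi$ differ by at most $\|b_h\|/t$ in variation norm. The projections onto $e_A$ and $e_B$ differ by at most $\|A-B\|$ in trace norm. Thus
\[
\|\pi(h)D\pi(h)^*-D\|_1\le\|b_h\|/t+\|(1-R)b_h\|+t\,\|[V_h,R]\|_2 .
\]
Given a finite set $\Sigma$, we make this as small as we like on $\Sigma$ by first taking $t$ large, and then $R=R_j$ with $j$ large. A weak* cluster point of the resulting net of states is invariant.
\end{pf}

\section{Gauge transformations on a cube}\label{Cube}

From now on $d\ge3$. Let $K$ be a compact group of unitary matrices with nonzero semisimple Lie algebra $\fk$, and let $|\cdot|$ be the operator norm. Put $I=[0,1]^d$. Maps $h:I\to K$ act on connections $A=(A_1,\ldots,A_d):I\to\fk^d$ by (\ref{act}), and they preserve $|A(x)-A'(x)|:=\max_i|A_i(x)-A_i'(x)|$ at each point. Our aim in this section and the next is:

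\begin{Theorem}\label{cube}
There are a finite set $S$ of maps $\exp Z$, with $Z:I\to\fk$ affine, and bounded Lipschitz functions $f_s$ on $L^1(I,\fk^d)$, $s\in S$, such that $(\ref{div})$ holds.
\end{Theorem}

Below, $m$ is a large power of $2$. The letter $C$ and the symbol $O(\cdot)$ refer to constants which depend only on $d$, $K$ and fixed auxiliary choices. The numerical exponents are merely convenient.

\subsection{Test functions.}

Put $k=140$. For matrix valued $C^k$ functions on $I$ and $\lambda>0$, let
\[
\|X\|_{(\lambda)}=\sum_{|\alpha|\le k}\frac{\lambda^{|\alpha|}}{\alpha!}\,\sup_I|\partial^\alpha X| .
\]
This is a Banach algebra norm which increases with $\lambda$. If $h$ is $K$-valued, then $\|h^{-1}\|_{(\lambda)}=\|h\|_{(\lambda)}$.

Let $\cB=L^\infty(I,\fk^d)$, and let $\cB(r)$ be its ball of radius $r$. A {\bf test function} is a bounded function $F:\cB\to\R$ with three properties. It is Lipschitz for the $L^1$ distance, with constant $\Lip F$. For each $A$, the map $h\mapsto F(h\cdot A)$ is $C^1$ on $C^k(I,K)$. Finally, with $\partial_XF(A)=\frac d{dt}F(e^{tX}\cdot A)|_{t=0}$, the seminorms
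\[
|F|_\lambda=\sup\big\{|\partial_XF(A)|\;\big|\;A\in\cB,\ X\in C^k(I,\fk),\ \|X\|_{(\lambda)}\le1\big\}
\]
are finite. Note that $|F|_\lambda$ decreases with $\lambda$.

Write $(\tau_hF)(A)=F(h\cdot A)$. Then $\tau_h$ preserves $\|F\|_\infty$ and $\Lip F$, and
\begin{equation}\label{conj}
|\tau_hF|_\lambda\le\|h\|_{(\lambda)}^2\,|F|_\lambda .
\end{equation}
If $\|h'\|_{(\lambda)}\le C$ and $h$ is close to $h'$, then taking the logarithm of $hh'^{-1}$ shows that
\begin{equation}\label{close}
\|\tau_hF-\tau_{h'}F\|_\infty\le C\,\|h-h'\|_{(\lambda)}\,|F|_\lambda .
\end{equation}
For a word $w=s_1\cdots s_N$ we have the telescoping identity
\begin{equation}\label{tele}
(\tau_w-1)F=\sum_{i=1}^N(\tau_{s_i}-1)\,\tau_{s_1\cdots s_{i-1}}F .
\end{equation}
We call a word {\bf $\lambda$-bounded} if all its initial segments $u$, including the word itself, satisfy $\|u\|_{(\lambda)}\le C$.

\subsection{Generators and words.}

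The $\mathfrak{su}(2)$ subalgebras associated with the roots span $\fk$. In each of them choose a basis with $[T_1,T_2]=T_3$ and its cyclic permutations, and let $\cT$ be the union of these bases. Every $T\in\cT$ satisfies $e^{4\pi T}=1$, and it has a partner $T'\in\cT$ such that
\begin{equation}\label{cos}
\Ad(e^{tT'})T+\Ad(e^{-tT'})T=2\cos t\;T,\qquad\Ad(e^{\pi T'})T=-T .
\end{equation}
This is where we need $\fk$ to be semisimple. Fix $T_*\in\cT$, and put $T_0=4\pi T_*$ and $J=1000\log_2m$. Our generators are
\begin{gather*}
S_m^0=\big\{\exp(\pm2^{-j}\phi\,T)\;\big|\;0\le j\le J,\ T\in\cT,\ \phi\in\{1,x_1/m^3,\ldots,x_d/m^3\}\big\},\\
\gamma_m=\exp(x_1T_0/m^2),\qquad S_m=S_m^0\cup\{\gamma_m,\gamma_m^{-1}\}.
\end{gather*}
There are $O(\log m)$ of them, and each has $\|s\|_{(m)}\le C$. We call a function $t\Ad(e^{aT'})T$ {\bf elementary} if $t\in\R$, $T\in\cT$ and $a$ is real and affine. Its \emph{size} is $|t|$ and its \emph{slope} is $|\nabla a|$. By (\ref{cos}), $t\cos(a)\,T$ is a sum of two elementary functions.

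\begin{Lemma}\label{round}
Let $0<\lambda\le m$. Let $Y_1,\ldots,Y_N$ be elementary, with total size at most $C$ and with slopes at most $\nu\le C/\lambda$. Then there is a $\lambda$-bounded word $w$ in $S_m^0$, of length $O(N(\nu m^3+J))$, such that
\[
\|w-e^{Y_1}\cdots e^{Y_N}\|_{(\lambda)}=O(Nm^{-1000}).
\]
\end{Lemma}
\begin{pf}
For $Y=t\Ad(e^{aT'})T$, reduce the constant term of $a$ modulo $4\pi$. Then round $t$, and the coefficients of $a$ in the basis $1,x_i/m^3$, towards zero to multiples of $2^{-J}=m^{-1000}$. This changes $Y$ by $O(2^{-J})$, and $\|Y\|_{(\lambda)}\le C|t|$ holds both before and after rounding. So all partial products of the $e^{Y_i}$ are bounded, and the full product changes by $O(N2^{-J})$.

After rounding, binary expansion of the coefficients turns $e^Y=e^{aT'}e^{tT}e^{-aT'}$ into a word of length $O(\nu m^3+J)$. An initial segment of the whole word is a partial product, followed by at most three factors $e^{bT}$ with $b$ affine and $|\nabla b|\le\nu$. Such factors are bounded, since $\nu\lambda\le C$.
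\end{pf}

\begin{Lemma}\label{tiny}
Let $\varepsilon=m^{-780}$. If $X$ is $\fk$-valued and $\|X\|_{(m)}\le C\varepsilon$, then there is an $m$-bounded word $w$ in $S_m^0$, of length $O(J)$ and depending measurably on $X$, such that $\|w-e^X\|_{(1)}=O(m^{-920})$.
\end{Lemma}
\begin{pf}
Consider the functions $\cos(\alpha\cdot z)$ and $\sin(\alpha\cdot z)$ with $\alpha\in\{0,\ldots,k-1\}^d$. Their jets of order $k-1$ at $0$ span all such jets, because $\prod_j(e^{iz_j}-1)^{\alpha_j}$ has leading term $(iz)^\alpha$.

In the variable $z=x/m^3$, the jet of $X$ has size $O(\varepsilon m^{2k})=O(m^{-500})$. Hence $X$ has the same jet as a sum $X'$ of $O(1)$ elementary functions of size $O(m^{-500})$ and slope $O(m^{-3})$. We choose their coefficients to depend linearly on $X$. The derivatives of order $k$ of both $X$ and $X'$ are $O(\varepsilon m^{-k})=O(m^{-920})$, so Taylor's formula gives $\|X-X'\|_{(1)}=O(m^{-920})$. The product of the exponentials of the summands of $X'$ differs from $e^{X'}$ by $O(m^{-1000})$. Now apply Lemma~\ref{round} with $\lambda=m$.
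\end{pf}

For the passage between two scales, fix another power $m'$ of $2$, and put
\begin{equation}\label{par}
m^{10/9}\le m'\le m^{9/8},\qquad L=m^{16},\qquad p=L/m'^3,\qquad\lambda_0=m'/L .
\end{equation}
Let $\T=\R/\mathbb Z$.

\begin{Lemma}\label{osc}
Let $\hat Z:\T^{d+1}\to\fk$ be smooth. Assume that the norms of its Fourier coefficients have sum at most $C$, and that $\|\hat Z\|_{C^r}\le C_r(\log m)^r$ for all $r$. Let $\Xi:\R^d\to\R^{d+1}$ be affine, with linear part of norm $O(p)$. Then there is a $\lambda_0$-bounded word $w$ in $S_m^0$, of length $O(m^{1/100}pm^3)$, such that
\[
\|w-\exp(\hat Z\circ\Xi)\|_{(\lambda_0)}=O(m^{-920}).
\]
\end{Lemma}
\begin{pf}
Let $\Lambda=\lceil m^{1/(100(d+3))}\rceil$, and discard the Fourier modes of $\hat Z$ of frequency greater than $\Lambda$. As $p\lambda_0\le1$, this changes $\hat Z\circ\Xi$ by at most $C_r(\log m)^r\Lambda^{k+d+1-r}$ in $\|\cdot\|_{(\lambda_0)}$. For a large fixed $r$ this is $O(m^{-920})$.

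What remains is a sum of $O(\Lambda^{d+1})$ elementary functions, of total size $O(1)$ and of slope $\nu=O(p\Lambda)$. Note that $\nu\lambda_0=O(1)$. Apply Lemma~\ref{suzuki} with $n=\Lambda$ and a large fixed order. Up to $O(m^{-920})$, it writes the exponential of this sum as a product of $O(\Lambda^{d+2})$ exponentials of elementary functions, again of total size $O(1)$ and slope at most $\nu$. Lemma~\ref{round} then gives a word of length $O(\Lambda^{d+3}pm^3)$.
\end{pf}

\section{From the cells to the full system}\label{Scales}

\subsection{The local systems.}

\begin{Definition}
A {\bf certificate of type $(m,r,\ell)$} is a family of test functions $(f_s)_{s\in S_m}$ such that $\sum_s(\tau_s-1)f_s\ge1$ on $\cB(r)$, and
\[
\|f_s\|_\infty\le m^{16},\qquad|f_s|_m\le m^{800},\qquad\sum_s\Lip f_s\le\ell\,m^2 .
\]
\end{Definition}

\begin{Lemma}\label{base}
There is a constant $\ell_0$ such that certificates of type $(m,2,\ell_0)$ exist for all large $m$.
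\end{Lemma}
\begin{pf}
Take an invariant inner product on $\fk$, and choose $\varphi\in C_c^\infty(\fk)$ with $\varphi(Y)=\langle Y,T_0\rangle/\langle T_0,T_0\rangle$ for $|Y|\le3$. Put
\[
f_{\gamma_m}(A)=-m^2\int_I\varphi(A_1(x))\,dx,
\]
and let the other $f_s$ be zero. We have $(\gamma_m\cdot A)_1=\Ad_{\gamma_m}A_1-T_0/m^2$, and $\Ad_{\gamma_m}$ fixes $T_0$. Hence $(\tau_{\gamma_m}-1)f_{\gamma_m}=1$ on $\cB(2)$. As $\varphi$ has compact support, all three norms of $f_{\gamma_m}$ are $O(m^2)$.
\end{pf}

\begin{Proposition}\label{step}
Let $m$ be large, let $m'$ be as in $(\ref{par})$, and let $r\ge2$. If there is a certificate of type $(m',r,\ell)$, then there is one of type $\big(m,2r,\ell(1+m^{-1/30})\big)$.
\end{Proposition}

The proof occupies the next three subsections. We denote the given certificate by $(f'_s)$, and put $S'=S_{m'}$, $n=|S'|=O(\log m)$ and $\gamma'=\gamma_{m'}$.

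\subsection{A random lattice gauge transformation.}

Choose $\omega=(o,a,b)$ with independent uniform entries
\[
o\in L^{-1}\{0,\ldots,m'^3-1\}^d,\qquad a\in[0,1)^d,\qquad b\in[0,1).
\]
For $q\in\{0,\ldots,p-1\}^d$, consider the cell $I_q=o+q/p+I/L$. Each of the $L^d$ cubes of the lattice of mesh $1/L$ in $I$ arises from exactly one pair $(o,q)$. We rescale from $I_q$ to $I$ by
\[
h_q(y)=h(o+q/p+y/L),\qquad A_q(y)=L^{-1}A(o+q/p+y/L),
\]
so that $(h\cdot A)_q=h_q\cdot A_q$.

Divide $\T$ into $n$ equal arcs, labelled by $S'$. The phases $\theta_q=a\cdot q+b\in\T$ are uniform and pairwise independent. If $\theta_q$ lies in the middle half of the arc labelled $s$, we call $q$ \emph{active} and put $s_q=s$. Each label thus occurs with probability $1/(2n)$.

Let $\Gamma=\gamma_m^m=\exp(x_1T_0/m)$ and $N_\Gamma=Lm/m'^2$. Note that $\|\Gamma\|_{(m)}\le C$.

\begin{Lemma}\label{pattern}
For each $\omega$ there are a smooth $h_\omega:I\to K$ and a $\lambda_0$-bounded word $w_\omega$ in $S_m^0\cup\{\Gamma\}$ such that:
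\begin{itemize}
\item[(i)] $(h_\omega)_q=s_q$ for every active $q$;
\item[(ii)] $\|w_\omega-h_\omega\|_{(\lambda_0)}=O(m^{-920})$;
\item[(iii)] $w_\omega$ has exactly $N_\Gamma$ letters $\Gamma$, and at most $N_*:=Cm^{-1/10}\,mN_\Gamma$ other letters.
\end{itemize}
\end{Lemma}
\begin{pf}
Let $\zeta_s$ be a rescaled copy of a fixed smooth bump function, supported in the arc labelled $s$ and equal to $1$ on its middle three quarters. Its Fourier coefficients have absolute sum $O(1)$, and its $C^r$ norm is at most $C_rn^r$. Fix also a smooth function $\sigma$ on $\T$ with $\sigma(t)=t$ for $|t|\le1/4$. Put
\[
\theta(x)=p\,a\cdot(x-o)+b,\qquad\Xi(x)=\big(\theta(x),\,p(x-o)\big).
\]
On $I_q$ we have $|\theta-\theta_q|\le d/m'^3$. So on an active cell, $\zeta_s(\theta)$ is $1$ for $s=s_q$ and $0$ for all other $s$. Moreover $\sigma(p(x_i-o_i))$ rescales to $y_i/m'^3$.

For $s=\exp(\pm2^{-j}\phi\,T)\in S^0_{m'}$, put $\hat Z_s(\theta,z)=\pm2^{-j}\zeta_s(\theta)\hat\phi(z)T$. Here $\hat\phi=1$ if $\phi=1$, and $\hat\phi=\sigma(z_i)$ if $\phi=x_i/m'^3$. Let $Z=\sum_s\hat Z_s\circ\Xi$. On an active cell, $e^Z$ rescales to $s_q$ if $s_q\in S_{m'}^0$, and to $1$ otherwise. Next define
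\begin{gather*}
g=\exp\Big(\frac{L(x_1-o_1)}{2m'^2}\,T_0\Big),\\
u_1=\exp\big(\pi\zeta_{\gamma'^{-1}}(\theta)\,T_*'\big),\qquad u_2=\exp\big(\pi(1-\zeta_{\gamma'}(\theta))\,T_*'\big),\\
h_\omega=e^Z\,(u_1gu_1^{-1})\,(u_2gu_2^{-1}).
\end{gather*}
As $e^{T_0}=1$ and $m'$ is even, $g_q(y)=\exp(y_1T_0/2m'^2)$, whose square is $\gamma'$. By (\ref{cos}), the product of the two brackets rescales to $\gamma'$, $\gamma'^{-1}$ or $1$, according as $s_q=\gamma'$, $s_q=\gamma'^{-1}$ or $s_q\in S^0_{m'}$. This proves (i).

We have $g=e^{cT_0}\,\Gamma^{N_\Gamma/2}$ for some $c\in[0,1)$. The word $\Gamma^{N_\Gamma/2}$ is $\lambda_0$-bounded, since its slope is $O(L/m'^2)$. The remaining seven factors of $h_\omega$ satisfy the hypotheses of Lemma~\ref{osc}; for $e^Z$ we use that the amplitudes $2^{-j}$ have sum $O(1)$. Replacing these factors by words gives (ii). For (iii), note that
\[
m^{1/100}pm^3=m^{1/100}\,(m/m')\;mN_\Gamma\le m^{-1/10}\,mN_\Gamma .
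\]
\end{pf}

We may take $h_\omega$ and $w_\omega$ to depend only on $o$ and on the labels, by fixing one $\omega$ for each possible value of these data. Expectations over $\omega$ are then finite sums.

\subsection{Combining the cells.}

For $s\in S'$ put $g_s=\tau_sf'_s-f'_{s^{-1}}$. Then
\[
g_{s^{-1}}(s\cdot A)=-g_s(A),\qquad\sum_sg_s\ge1\ \hbox{ on }\cB(r),\qquad\sum_s\Lip g_s\le2\ell m'^2 .
\]
Moreover $\|g_s\|_\infty\le2m^{18}$ and $|g_s|_{m'}\le Cm^{900}$. Define
\[
U^\pm_\omega(A)=\frac{2n}{p^d}\sum_{q\ \rm active}g_{s_q^{\pm1}}(A_q).
\]
By Lemma~\ref{pattern}(i) we have $U^-_\omega(h_\omega\cdot A)=-U^+_\omega(A)$.

Let $A\in\cB(Lr)$, so that every $A_q$ lies in $\cB(r)$. Conditionally on $o$, each of $U^\pm_\omega(A)$ has mean at least $1$. By pairwise independence, its conditional variance is at most
\begin{equation}\label{var}
16n^2m^{36}p^{-d}\le m^{-1},
\end{equation}
because $p\ge m^{101/8}$ and $d\ge3$. This is the only use of the hypothesis $d\ge3$.

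Fix a smooth odd function $\chi$ with $0\le\chi'\le1$, $\chi(1)=1$ and $|\chi|\le2$. Put $F_\omega=-\frac12\chi(U_\omega^-)$. Then on $\cB(Lr)$,
\begin{equation}\label{gain}
\E\,(\tau_{h_\omega}-1)F_\omega=\tfrac12\,\E\big(\chi(U^+_\omega)+\chi(U^-_\omega)\big)\ge1-m^{-1/2}.
\end{equation}
We have $\|F_\omega\|_\infty\le1$. Since $\|X_q\|_{(m')}\le\|X\|_{(\lambda_0)}$, we also have $|F_\omega|_{\lambda_0}\le Cnm^{900}$.

The Lipschitz constant must be followed exactly. As $\|A_q-A'_q\|_{L^1}=L^{d-1}\int_{I_q}|A-A'|$, we get
\[
|F_\omega(A)-F_\omega(A')|\le\int_I\kappa_\omega\,|A-A'|,\qquad
\kappa_\omega=\frac{nL^{d-1}}{p^d}\sum_{q\ \rm active}\Lip(g_{s_q^{-1}})\,1_{I_q}.
\]
The same bound, with the same weight, holds for every translate $\tau_uF_\omega$. A given lattice cube is one of the cells with probability $(p/L)^d$, and it then receives each label with probability $1/(2n)$. So almost everywhere on $I$,
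\begin{equation}\label{weight}
\E\,\kappa_\omega=\frac1{2L}\sum_s\Lip g_s\le\frac{\ell m'^2}L .
\end{equation}

Now replace $h_\omega$ by $w_\omega$ in (\ref{gain}). By (\ref{close}) the error is $O(nm^{-20})$. Expand the result by (\ref{tele}), and collect the terms which belong to the same letter. This produces test functions $F_s$, for $s\in S_m^0\cup\{\Gamma\}$, such that
\begin{equation}\label{Psi}
\Psi:=\sum_s(\tau_s-1)F_s\ge1-2m^{-1/2}\qquad\hbox{on }\cB(Lr).
\end{equation}
Put $N_s=N_*$ for $s\in S^0_m$. Each $F_s$ is the expectation of a sum of at most $N_s$ translates $\tau_uF_\omega$ with $\|u\|_{(\lambda_0)}\le C$. By (\ref{conj}), (\ref{weight}) and $\lambda_0\le1$,
\begin{equation}\label{Fs}
\|F_s\|_\infty\le N_s\le m^{16},\qquad\Lip F_s\le N_s\,\ell m'^2/L,\qquad|F_s|_1\le m^{917}.
\end{equation}

\subsection{Restoring smoothness.}

The last bound in (\ref{Fs}) is too weak for a certificate. We improve it by averaging over very small gauge transformations. Let $Q$ be a random $\fk$-valued polynomial of degree less than $k$, whose law has a fixed smooth density of compact support. With $\varepsilon=m^{-780}$, put $v=\exp(\varepsilon Q(\cdot/m))$ and
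\[
\sM F=\E\,\tau_vF,\qquad\sM^sF=\E\,\tau_{svs^{-1}}F=\tau_{s^{-1}}\sM\,\tau_sF .
\]

\begin{Lemma}\label{smooth}
For a test function $F$ we have $|\sM F|_m\le C\big(\varepsilon^{-1}\|F\|_\infty+m^{-k}|F|_1\big)$.
\end{Lemma}
\begin{pf}
Let $\|X\|_{(m)}\le1$. Its Taylor polynomial of degree $k-1$ at $0$ has the form $Q_0(\cdot/m)$, where $Q_0$ has coefficients $O(1)$. The remainder is $O(m^{-k})$ in $\|\cdot\|_{(1)}$.

Put $v_t=\exp((\varepsilon Q+tQ_0)(\cdot/m))$ and $Y=\dot v_0v^{-1}$. Both $Y$ and $\Ad_vX$ are within $O(\varepsilon+m^{-k})=O(m^{-k})$ of $Q_0(\cdot/m)$ in $\|\cdot\|_{(1)}$. Hence
\[
\partial_X(\sM F)(A)=\E\,(\partial_{\Ad_vX}F)(v\cdot A)=\frac d{dt}\Big|_{t=0}\E\,F(v_t\cdot A)+O(m^{-k}|F|_1).
\]
In the last expectation, $t$ translates $Q$ by $tQ_0/\varepsilon$. Moving the derivative onto the density of $Q$ bounds this term by $C\varepsilon^{-1}\|F\|_\infty$.
\end{pf}

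Let $s\in S_m^0\cup\{\Gamma\}$, and let $H$ be either $\sM F_s$ or $\sM^sF_s$. Then (\ref{conj}), (\ref{Fs}) and Lemma~\ref{smooth} give
\begin{equation}\label{H}
\|H\|_\infty\le N_s,\quad\Lip H\le N_s\,\ell m'^2/L,\quad|H|_1\le Cm^{917},\quad|H|_m\le Cm^{796}.
\end{equation}
Since $\sM\tau_s=\tau_s\sM^s$, we have the identity
\begin{align*}
\sM(\tau_s-1)F_s={}&(\tau_s-1)\sM^sF_s+(1-\sM)\sM^sF_s-(1-\sM^s)\sM F_s\\
&+(\sM\sM^s-\sM^s\sM)F_s .
\end{align*}
We treat its terms in turn.
\begin{itemize}
\item The first term already has the required form if $s\in S_m^0$. If $s=\Gamma$, we expand it by (\ref{tele}) along the $m$-bounded word $\gamma_m^m$.
\item In the second and third terms, Lemma~\ref{tiny} applies to both $v$ and $svs^{-1}$. By (\ref{close}) and (\ref{H}), replacing these elements by words of length $O(J)$ in $S^0_m$ causes an error $O(m^{-3})$. We then expand by (\ref{tele}). Note that no further letter $\gamma_m$ is used here, even when $s=\Gamma$.
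\item The last term is $O(\varepsilon^2m^{917})$ by (\ref{close}), as two elements within $O(\varepsilon)$ of $1$ commute up to $O(\varepsilon^2)$.
\end{itemize}
Summing over $s$, we obtain test functions $f_s$, $s\in S_m$, such that
\[
\Big\|\sM\Psi-\sum_{s\in S_m}(\tau_s-1)f_s\Big\|_\infty\le m^{-1}.
\]
The $f_s$ are averages of sums of terms $\pm\tau_uH$ with $\|u\|_{(m)}\le C$. In all the $f_s$ together, at most $m+CJ$ of these terms come from $F_\Gamma$, and at most $CJ$ come from each of the other $F_s$. For large $m$,
\[
W:=(m+CJ)N_\Gamma+CJ\,|S_m^0|\,N_*\le(1+m^{-1/20})\,L\,m^2/m'^2 .
\]
So (\ref{H}) and (\ref{conj}) yield
\begin{gather*}
\sum_s\Lip f_s\le W\ell m'^2/L\le(1+m^{-1/20})\,\ell m^2,\\
\|f_s\|_\infty\le W\le\tfrac12m^{16},\qquad|f_s|_m\le Cm^{797}.
\end{gather*}
Finally, $v$ maps $\cB(2r)$ into $\cB(2r+1)\subset\cB(Lr)$. By (\ref{Psi}), $\sum_s(\tau_s-1)f_s\ge1-3m^{-1/2}$ on $\cB(2r)$. Dividing the $f_s$ by $1-3m^{-1/2}$ completes the proof of Proposition~\ref{step}.

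\subsection{The full system.}

\begin{pf}[Proof of Theorem~\ref{cube}]
Choose powers of two $m_0,m_1,\ldots$ with $m_0$ large and $m_j^{10/9}\le m_{j+1}\le m_j^{9/8}$. Then
\[
\ell:=\ell_0\prod_{j\ge0}(1+m_j^{-1/30})<\infty .
\]
Start from Lemma~\ref{base} at $m_j$, and apply Proposition~\ref{step} $j$ times. This gives a certificate of type $(m_0,2^{j+1},\ell)$.

These certificates have the same finite index set $S=S_{m_0}$, and their sup norms and Lipschitz constants are bounded independently of $j$. Their pointwise limits along a free ultrafilter are therefore bounded Lipschitz functions which satisfy (\ref{div}) on all of $\cB$. As $\cB$ is dense in $L^1(I,\fk^d)$ and the action is isometric, both the functions and the inequality extend to $L^1(I,\fk^d)$.
\end{pf}

\section{The Gauss law}\label{Gauss}

We return to the bundle $P$, with $d\ge3$. Let $K$ be the image of $G$ under its adjoint action on $[\mathfrak g,\mathfrak g]$. This is a compact group with semisimple Lie algebra $\fk\cong[\mathfrak g,\mathfrak g]\ne0$. Trivialize $P$ over a chart which contains $I$. Restricting a connection to $I$ and applying the adjoint representation gives an equivariant map $A\mapsto\Phi(A)\in L^1(I,\fk^d)$, and $\Phi$ is Lipschitz on $\cA$.

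Take $S$ and $f_s$ from Theorem~\ref{cube}. For $s=\exp Z\in S$, multiply $Z$ by a cutoff which is $1$ near $I$ and is supported in the chart. Exponentiating in $G$ gives $\tilde s\in\Gau P$ with $\Phi(\tilde s\cdot A)=s\cdot\Phi(A)$. Let $\Sigma$ be the set of these elements. The functions $\tilde f_s=f_s\circ\Phi$ satisfy
\begin{equation}\label{divP}
\sum_{s\in S}\big(\tilde f_s(\tilde s\cdot A)-\tilde f_s(A)\big)\ge1
\end{equation}
for all integrable connections $A$ on $P$.

\begin{pf}[Proof of Theorem~\ref{main}(i)]
Put $U_h=\pi(h)\otimes\rho(h)$, and let $\psi$ be a unit vector in some $\cH_E\otimes\cK$. Integrate (\ref{divP}) against $\mu_\psi$. By (\ref{equiv}) and Lemma~\ref{drift},
\[
1\le\sum_{s\in S}\big(2\|\tilde f_s\|_\infty+4\Lip\tilde f_s\big)\,\|U_{\tilde s}\psi-\psi\| .
\]
The stated inequality follows by Cauchy--Schwarz and density, with $c$ independent of $\rho$.

By \cite[Thm.~5.1]{Bek}, a unitary representation $\pi$ of a discrete group has an invariant state on $B(\cH)$ if and only if $\pi\otimes\bar\pi$ has almost invariant vectors. So taking $\rho=\bar\pi$ proves the last claim.
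\end{pf}

\begin{pf}[Proof of Theorem~\ref{skew}]
Fix a smooth connection $A_0$, and put $F_s(g)=\tilde f_s(g\cdot A_0)$ on the gauge group in question. As the action on $L^1(I,\fk^d)$ is isometric,
\[
\sup_g|F_s(g\epsilon)-F_s(g)|\le\Lip f_s\;\|\Phi(\epsilon\cdot A_0)-\Phi(A_0)\|_{L^1}.
\]
The right side tends to $0$ as $\epsilon\to e$, because each of the listed topologies controls $\epsilon$ uniformly and $d\epsilon$ in $L^1$. By (\ref{divP}), $\sum_s\big(F_s(\tilde sg)-F_s(g)\big)\ge1$ for all $g$. A left invariant mean would give $0\ge1$.
\end{pf}

\noindent{\bf Remarks:}
\begin{enumerate}
\item Theorem~\ref{main}(i) says that $\sum_{h\in\Sigma}(U_h-1)^*(U_h-1)\ge c$. So the constraints $U_h-1$ generate a C*-algebra which contains the identity. In the terminology of \cite{GR} they are not first class: no unital field algebra on $\cH\otimes\cK$ which contains them has a Dirac state, whatever the matter representation $\rho$ is. On the lattice, such states do exist.
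\item The obstruction is local, since $\Sigma$ can be supported in any nonempty open subset of $M$.
\item If $\mathfrak g$ is abelian, then $\Gau P$ has an abelian subgroup of finite index, and invariant states exist in every dimension. So the energy representation has an invariant state if and only if $d\le2$ or $\mathfrak g$ is abelian.
\end{enumerate}

\section{Conclusion.}

We have determined exactly when the energy representation admits a gauge invariant state. We have also shown that in dimension three or more, nonabelian gauge groups of class $C^k$ ($k\ge1$), $H^k$ and $C^\infty$ are not skew-amenable.

There are two limits to these results. First, we have not treated skew-amenability for the class $C^0$, and for $d\le2$ we obtained an invariant state only in the energy representation. Second, the energy representation is ultralocal. Our theorem rules it out as a kinematical setting for the Gauss law in three space dimensions, but makes no claim about the vacuum representation of an interacting theory.

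\appendix
\section{More on product formulas.}

The following is due to Suzuki~\cite{Su}. We include the proof in order to display the uniformity in the number of summands.

\begin{Lemma}\label{suzuki}
For each $r\ge1$ there is a $C_r$ with the following property. For all $N,n\ge1$ there are at most $C_rNn$ pairs $(c_i,j_i)\in\R\times\{1,\ldots,N\}$, with $\sum_{i:\,j_i=j}|c_i|\le C_r$ for each $j$, such that
\[
\Big\|\prod_ie^{c_iY_{j_i}}-e^{Y_1+\cdots+Y_N}\Big\|\le C(r,a)\,n^{-r}
\]
whenever $Y_1,\ldots,Y_N$ lie in a unital Banach algebra and $\sum_j\|Y_j\|\le a$.
\end{Lemma}
\begin{pf}
Put $Y=\sum_jY_j$, and work first with formal power series in $t$. Start from
\[
F(t)=e^{tY_1/2}\cdots e^{tY_N/2}\,e^{tY_N/2}\cdots e^{tY_1/2}.
\]
As $F(t)F(-t)=1$, the series $\log F(t)$ is odd, and so it equals $tY+O(t^3)$.

Suppose that $F(t)F(-t)=1$ and $\log F(t)=tY+O(t^l)$ with $l\ge3$ odd. Choose real $\alpha,\beta$ with $2\alpha+\beta=1$ and $2\alpha^l+\beta^l=0$. Then $F(\alpha t)F(\beta t)F(\alpha t)$ has the same two properties, with $l+2$ in place of $l$. After at most $r$ such steps, $F(t)$ agrees with $e^{tY}$ through order $r$.

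Both series are majorized by $e^{C_rat}$. Hence $\|F(1/n)-e^{Y/n}\|\le C(r,a)\,n^{-r-1}$, and $F(1/n)^n$ is the required product.
\end{pf}

\end{document}
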